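\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}

\title[The $1$-statement of the Kohayakawa--Kreuter conjecture]{A short proof of the $1$-statement of the Kohayakawa--Kreuter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

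\begin{document}

\begin{abstract}
  We give a short proof of the upper bound, due to Mousset, Nenadov, and Samotij, on the threshold for $G(n,p)\to(F_1,\dotsc,F_r)$. It is a first moment argument for sequences of edge-disjoint copies of $F_1$, and it assumes nothing beyond Ramsey's theorem and Harris's inequality.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \emph{Ramsey} for a sequence of graphs $F_1,\dotsc,F_r$, in symbols
\[
  G\to(F_1,\dotsc,F_r),
\]
if its edges cannot be partitioned into graphs $G_1,\dotsc,G_r$ such that $G_i$ is $F_i$-free for each $i$. This note concerns the values of $p$ for which the binomial random graph $G(n,p)$ is likely to be Ramsey for a fixed sequence.

When $F_1=\dotsb=F_r=F$, the answer depends on the \emph{$2$-density} $m_2(F)$. This is the maximum of $(e_I-1)/(v_I-2)$ over the nonempty subgraphs $I\subseteq F$, where the ratio is read as $1/2$ for $I=K_2$. (Here and below, \emph{nonempty} means having an edge.) R\"odl and Ruci\'nski~\cite{RR} showed that the threshold is $n^{-1/m_2(F)}$ whenever $r\ge2$ and $F$ contains a cycle. Nenadov and Steger~\cite{NS} later found a short proof based on the hypergraph container theorem of Balogh, Morris, and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}.

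For graphs that need not be equal, Kohayakawa and Kreuter~\cite{KK} introduced the parameter
\[
  m_2(F_1,F_2):=\max\left\{\frac{e_I}{v_I-2+1/m_2(F_2)} : I\subseteq F_1,\ e_I\ge1\right\}
\]
and made a prediction that is now usually stated as follows.

\begin{conjecture}\label{conj:kk}
  If $r\ge2$, $m_2(F_1)\ge\dotsb\ge m_2(F_r)$, and $m_2(F_2)>1$, then, for some constants $c,K>0$,
  \[
    \lim_{n\to\infty}\Pr\big(G(n,p)\to(F_1,\dotsc,F_r)\big)=
    \begin{cases}
      0&\text{if } p\le cn^{-1/m_2(F_1,F_2)},\\
      1&\text{if } p\ge Kn^{-1/m_2(F_1,F_2)}.
    \end{cases}
  \]
\end{conjecture}

The two cases are known as the \emph{$0$-statement} and the \emph{$1$-statement}, and both are now theorems. The former was settled by Christoph, Martinsson, Steiner, and Wigderson~\cite{CMSW}, following reductions in~\cite{BHH,KSW}. The latter was proved for cycles in~\cite{KK}. Under a balancedness assumption on $F_1$, it was proved for two colours by Kohayakawa, Schacht, and Sp\"ohel~\cite{KSS}, and for any number of colours by Gugelmann, Nenadov, Person, \v{S}kori\'c, Steger, and Thomas~\cite{GNPSST}, who also handled arbitrary graphs at the cost of a factor $\log n$. Mousset, Nenadov, and Samotij~\cite{MNS} then obtained the full statement.

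\begin{thm}[\cite{MNS}]\label{thm:main}
  Let $r\ge2$ and let $F_1,\dotsc,F_r$ be nonempty graphs satisfying $m_2(F_1)\ge\dotsb\ge m_2(F_r)$ and $m_2(F_2)\ge1$. For some constant $K>0$ and every $p=p(n)\ge Kn^{-1/m_2(F_1,F_2)}$,
  \[
    \lim_{n\to\infty}\Pr\big(G(n,p)\to(F_1,\dotsc,F_r)\big)=1.
  \]
\end{thm}

The proof in~\cite{MNS} is the only one we know of in this generality. It chooses weights that make $F_1$ balanced and passes to a random graph with typed edges. It then combines the container theorem with Suen's inequality and a recursive count of unions of overlapping typed subgraphs.

We give a proof that needs no weights, types, recursion, or exponential tail bounds, and in which balancedness plays no role. The new step is a first moment comparison of $G(n,p)$ with a union of independent random copies of $F_1$. We do not assume the container theorem either. The case that we need has a half-page proof, adapted from Campos and Samotij~\cite{CS}, from a lemma that the main argument uses anyway.

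\section{Preliminaries}

Fix $F_1,\dotsc,F_r$ as in Theorem~\ref{thm:main}, and let $n$ be sufficiently large throughout. Isolated vertices affect neither the densities nor the event in the theorem, so we assume that the fixed graphs have none and identify subgraphs of $K_n$ with their edge sets. For a nonempty graph $J$, let $X_J(G)$ be the number of copies of $J$ in $G\subseteq K_n$, and put
\[
  t_J(G):=\frac{X_J(G)}{X_J(K_n)}
  \qquad\text{and}\qquad
  \Phi_J(p):=\min\big\{n^{v_I}p^{e_I}: I\subseteq J,\ e_I\ge1\big\}.
\]
Finally, set $N:=n^{2-1/m_2(F_2)}$ and note that $N\ge n$. The densities enter the proof only through the following two inequalities, which restate their definitions:
\begin{align}
  \Phi_J(q)&\ge qn^2 &&\text{if } q\ge n^{-1/m_2(J)},\label{eq:Phi-sym}\\
  \Phi_{F_1}(p)&\ge KN &&\text{if } p\ge Kn^{-1/m_2(F_1,F_2)} \text{ and } K\ge1.\label{eq:Phi-asym}
\end{align}

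\subsection{Ramsey's theorem}

We use the familiar counting form of Ramsey's theorem.

\begin{lemma}\label{lem:ramsey}
  There is a constant $\alpha\in(0,1]$ such that, whenever $C_1\cup\dotsb\cup C_r=K_n$, we have $t_{F_i}(C_i)\ge\alpha$ for some $i$.
\end{lemma}

\begin{proof}
  Choose $\ell$ with $K_\ell\to(F_1,\dotsc,F_r)$, and let $U$ be a uniformly random set of $\ell$ vertices of $K_n$. We always have $\sum_i X_{F_i}(C_i[U])\ge1$. Taking expectations gives $\sum_i t_{F_i}(C_i)X_{F_i}(K_\ell)\ge1$, so $\alpha:=1/\sum_iX_{F_i}(K_\ell)$ works.
\end{proof}

\subsection{Subgraph counts}

Harris's inequality~\cite{Harris} states that, if $Z$ is an increasing function of $G(n,p)$ and $\cE$ is a decreasing event of positive probability, then
\begin{equation}\label{eq:harris}
  \Ex[Z\mid\cE]\le\Ex[Z].
\end{equation}
The next lemma says that deleting far fewer than $\Phi_J(p)$ edges hardly affects the number of copies of $J$. Its proof uses~\eqref{eq:harris} in place of an upper tail estimate, a device due to Kohayakawa, Schacht, and Sp\"ohel~\cite{KSS}; see also Sp\"ohel, Steger, and Warnke~\cite{SSW}.

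\begin{lemma}\label{lem:robust}
  For every nonempty graph $J$ and every $\eta>0$, there is $\gamma\in(0,1)$ with the following property. Let $C\subseteq K_n$, $p\in(0,1]$, and $0<k\le\gamma\Phi_J(p)$, and put $\mu:=X_J(K_n)p^{e_J}$. With probability at least $1-1/k$, every graph obtained from $C\cap G(n,p)$ by deleting at most $k$ edges contains more than $(t_J(C)-\eta)\mu$ copies of $J$.
\end{lemma}

\begin{proof}
  Let $G:=C\cap G(n,p)$ and $X:=X_J(G)$, so that $\Ex[X]=t_J(C)\mu$. Write $d(e)$ for the number of copies of $J$ in $G$ that contain the edge $e$, and let $Y:=\sum_ed(e)^2$. Equivalently, $Y$ is the sum of $|A\cap B|$ over all ordered pairs $(A,B)$ of copies of $J$ in $G$.

  For each nonempty $I\subseteq J$ without isolated vertices, $K_n$ has $O(n^{2v_J-v_I})$ pairs of copies of $J$ whose common edges form a copy of $I$. Each such pair lies in $G$ with probability at most $p^{2e_J-e_I}$. Since edge-disjoint copies appear independently, we get $\Var[X]\le\Ex[Y]\le a\mu^2/\Phi_J(p)$ for a constant $a=a(J)$. Thus, if $\gamma\le\eta^2/(8a)$, then
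  \begin{equation}\label{eq:Y}
    \Var[X]\le\Ex[Y]\le\frac{\eta^2\mu^2}{8k}.
  \end{equation}

  Let $\cB$ be the event that the conclusion fails; we may assume that $\Pr(\cB)>0$. As $\cB$ is decreasing and $Y$ is increasing, \eqref{eq:harris}, \eqref{eq:Y}, and Markov's inequality give
  \[
    \Pr\big(Y\le\eta^2\mu^2/(4k)\bigm|\cB\big)\ge1/2.
  \]
  When $Y\le\eta^2\mu^2/(4k)$, the Cauchy--Schwarz inequality shows that deleting a set $D$ of at most $k$ edges destroys at most $\sum_{e\in D}d(e)\le\sqrt{kY}\le\eta\mu/2$ copies of $J$. If $\cB$ holds as well, then $X\le\Ex[X]-\eta\mu/2$. Hence, by Chebyshev's inequality and~\eqref{eq:Y},
  \[
    \frac{\Pr(\cB)}{2}\le\Pr\big(X\le\Ex[X]-\eta\mu/2\big)\le\frac{4\Var[X]}{\eta^2\mu^2}\le\frac1{2k}.\qedhere
  \]
\end{proof}

\subsection{Hypergraph containers}

The following is a form of the container theorem for $F$-free graphs~\cite{BMS,ST}. The idea of defining containers by the edge probabilities of a random graph conditioned to be $F$-free comes from Campos and Samotij~\cite[Theorem~B]{CS}. We replace their algorithm by a single minimisation, and we bound the number of copies of $F$ in a container using~\eqref{eq:harris} and Lemma~\ref{lem:robust}.

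\begin{lemma}\label{lem:containers}
  For every nonempty graph $F$ and every $\eps>0$, there is $\gamma>0$ with the following property. If $\max\{n^{-1/m_2(F)},n^{-1}\}\le q\le1/2$, then one can assign a graph $f(S)\subseteq K_n$ to each $F$-free graph $S\subseteq K_n$ so that
  \begin{enumerate}[label=(\roman*)]
    \item every $F$-free $G\subseteq K_n$ has a subgraph $S$ with $|S|\le qn^2/\gamma$ and $G\subseteq f(S)$, and
    \item $t_F(f(S))<\eps$ for every $F$-free $S\subseteq K_n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take $\gamma$ from Lemma~\ref{lem:robust} with $J=F$ and $\eta=\eps$. Let $R\sim G(n,q)$ and define
  \[
    w(S):=\Pr(S\cup R\text{ is $F$-free})
    \quad\text{and}\quad
    f(S):=\big\{e\in K_n: w(S\cup\{e\})\ge(1-\gamma)w(S)\big\}.
  \]
  If $S$ is $F$-free, then $w(S)\ge\Pr(R=\emptyset)=(1-q)^{\binom n2}\ge\exp(-qn^2)$.

  For (i), choose $S\subseteq G$ to minimise $w(S)/(1-\gamma)^{|S|}$. Comparing $S$ with $S\cup\{e\}$ shows that every $e\in G\setminus S$ lies in $f(S)$, and clearly $S\subseteq f(S)$. Comparing $S$ with $\emptyset$ gives
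  \[
    \exp(-qn^2)\le w(S)\le(1-\gamma)^{|S|}w(\emptyset)\le\exp(-\gamma|S|),
  \]
  so $|S|\le qn^2/\gamma$.

  For (ii), let $C:=f(S)$ and let $\cE$ be the decreasing event that $S\cup R$ is $F$-free. Let $Z$ be the largest number of edges in an $F$-free subgraph of $C\cap R$. Then $Z$ is increasing, and $Z=|C\cap R|$ on $\cE$. By~\eqref{eq:harris},
  \[
    \Ex[Z]\ge\Ex[Z\mid\cE]=\sum_{e\in C}\Pr(e\in R\mid\cE)=\sum_{e\in C}\frac{q\cdot w(S\cup\{e\})}{w(S)}\ge(1-\gamma)q|C|.
  \]
  Thus $\Ex\big[|C\cap R|-Z\big]\le\gamma q|C|\le k/2$, where $k:=\gamma qn^2$. By Markov's inequality, with probability at least $1/2$ the graph $C\cap R$ can be made $F$-free by deleting at most $k$ edges. On the other hand, $k\le\gamma\Phi_F(q)$ by~\eqref{eq:Phi-sym}. So if $t_F(C)\ge\eps$, then Lemma~\ref{lem:robust} bounds the same probability by $1/k\le1/(\gamma n)<1/2$, a contradiction.
\end{proof}

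\section{Proof overview}

From now on, write $H:=F_1$. In a colouring with no $F_i$ in colour $i$, the colours $2,\dotsc,r$ are confined to containers that are determined by a \emph{signature} with $O(N)$ edges. A constant fraction of the copies of $H$ in $K_n$ avoid these containers, and none of those copies can be present in the coloured graph. The proofs in~\cite{NS,GNPSST,MNS} take a union bound over signatures inside $G(n,p)$. When $pn^2\gg N$, there are too many of them. The remedy in~\cite{GNPSST,MNS} is to cover the signature by copies of $H$, or of its subgraphs, and the main difficulty is then to control how these copies overlap.

We take the union bound in a different space: the union of $m$ independent random copies of $H$, where $m$ is a large multiple of $N$. This graph has only $O(N)$ edges and overlaps do no harm, so it is easy to show that it is Ramsey with probability at least $1-\exp(-\beta m)$, for a constant $\beta>0$.

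To return to $G(n,p)$, let $\mu$ be its expected number of copies of $H$, and consider sequences of $m$ edge-disjoint copies. All such sequences are equally likely to appear, so the expected number that appear and have a non-Ramsey union is at most $\exp(-\beta m)\mu^m$. If $G(n,p)$ is not Ramsey, then \emph{every} sequence in it has a non-Ramsey union. But by Lemma~\ref{lem:robust}, it typically contains at least $\exp(-\beta m/2)\mu^m$ sequences. Markov's inequality finishes the proof.

\section{Unions of random copies of $H$}

The proof of the next proposition follows the scheme of Nenadov and Steger~\cite{NS}. For two complete graphs, a closely related statement about binomial random hypergraphs was proved, for a different purpose, by Mendon\c{c}a, Miralaei, and Mota~\cite[Theorem~2.4]{MMM}.

\begin{prop}\label{prop:copies}
  There are constants $\beta,L>0$ such that, if $m\ge LN$ and $H_1,\dotsc,H_m$ are independent, uniformly random copies of $H$ in $K_n$, then
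  \[
    \Pr\big(H_1\cup\dotsb\cup H_m\nrightarrow(F_1,\dotsc,F_r)\big)\le\exp(-\beta m).
  \]
\end{prop}

\begin{proof}
  Take $\alpha$ from Lemma~\ref{lem:ramsey}. For $2\le i\le r$, apply Lemma~\ref{lem:containers} with $F=F_i$, $\eps=\alpha$, and $q=n^{-1/m_2(F_2)}$ to obtain $\gamma_i$ and $f_i$. Note that $qn^2=N$, and let $s:=\lceil N/\gamma_2+\dotsb+N/\gamma_r\rceil$. We take $L$ large, so that in particular $m\ge s$.

  A \emph{signature} is a sequence $\bS=(S_2,\dotsc,S_r)$ of pairwise edge-disjoint subgraphs of $K_n$ in which each $S_i$ is $F_i$-free. Put $C(\bS):=f_2(S_2)\cup\dotsb\cup f_r(S_r)$. Since $t_{F_i}(f_i(S_i))<\alpha$ for all $i\ge2$, Lemma~\ref{lem:ramsey} gives $t_H(K_n\setminus C(\bS))\ge\alpha$. In other words, a uniformly random copy of $H$ has an edge in $C(\bS)$ with probability at most $1-\alpha$.

  Suppose that $H_1\cup\dotsb\cup H_m$ has a partition $G_1,\dotsc,G_r$ with each $G_i$ being $F_i$-free. Lemma~\ref{lem:containers} provides a signature $\bS$ with at most $s$ edges in total such that $S_i\subseteq G_i\subseteq f_i(S_i)$ for all $i\ge2$. No $H_j$ is contained in $G_1$, so every $H_j$ has an edge in $C(\bS)$. Consequently, there is a set $T\subseteq\{1,\dotsc,m\}$ of size $s$ such that
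  \begin{enumerate}[label=(\alph*)]
    \item $S_2\cup\dotsb\cup S_r\subseteq\bigcup_{j\in T}H_j$, and
    \item $H_j$ has an edge in $C(\bS)$ for every $j\notin T$.
  \end{enumerate}

  Now fix $T$ and reveal the copies $H_j$ with $j\in T$. At most $r^{e_Hs}$ signatures satisfy~(a), since each revealed edge belongs to one of $S_2,\dotsc,S_r$ or to none. Each of these signatures satisfies~(b) with probability at most $(1-\alpha)^{m-s}$. Writing $x:=m/s$ and summing over $T$, we bound the probability in the proposition by
  \[
    \binom ms r^{e_Hs}(1-\alpha)^{m-s}\le\exp\Big(s\big(1+\log x+e_H\log r-\alpha(x-1)\big)\Big).
  \]
  If $L$, and hence $x$, is large enough, this is at most $\exp(-\alpha xs/2)=\exp(-\alpha m/2)$. So we may take $\beta:=\alpha/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $\beta$ and $L$ from Proposition~\ref{prop:copies}, and take $\gamma$ from Lemma~\ref{lem:robust} with $J=H$ and $\eta=1-\exp(-\beta/2)$. Set $K:=\max\{1,2e_HL/\gamma\}$ and suppose that $p\ge Kn^{-1/m_2(F_1,F_2)}$. Let $G\sim G(n,p)$, $\mu:=X_H(K_n)p^{e_H}$, and $m:=\lceil LN\rceil$.

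Let $Z$ be the number of sequences $(H_1,\dotsc,H_m)$ of pairwise edge-disjoint copies of $H$ in $G$ whose union is not Ramsey for $(F_1,\dotsc,F_r)$. By Proposition~\ref{prop:copies}, there are at most $\exp(-\beta m)X_H(K_n)^m$ such sequences in $K_n$. Each of them lies in $G$ with probability $p^{e_Hm}$, so
\begin{equation}\label{eq:EZ}
  \Ex[Z]\le\exp(-\beta m)\mu^m.
\end{equation}

Let $\cR$ be the event that deleting any set of at most $e_Hm$ edges from $G$ leaves more than $\exp(-\beta/2)\mu$ copies of $H$. By~\eqref{eq:Phi-asym}, we have $e_Hm\le\gamma KN\le\gamma\Phi_H(p)$. Hence Lemma~\ref{lem:robust}, with $C=K_n$ and $k=e_Hm$, shows that $\cR$ fails with probability at most $1/(e_Hm)$.

Suppose that $\cR$ holds and $G$ is not Ramsey. Choose copies $H_1,\dotsc,H_m$ of $H$ in $G$ one at a time, each edge-disjoint from the earlier ones. By $\cR$, there are more than $\exp(-\beta/2)\mu$ choices at every step. The union of the chosen copies is a subgraph of $G$, so it is not Ramsey either. Therefore $Z\ge\exp(-\beta m/2)\mu^m$. By~\eqref{eq:EZ} and Markov's inequality,
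\[
  \Pr\big(G\nrightarrow(F_1,\dotsc,F_r)\big)\le\Pr(\cR\text{ fails})+\Pr\big(Z\ge\exp(-\beta m/2)\mu^m\big)\le\frac1{e_Hm}+\exp(-\beta m/2).
\]
Since $m\ge LN\ge Ln$, the right-hand side tends to zero.\qed

\section{Concluding remarks}

With one more standard tool, the same proof gives the correct order of the logarithm of the failure probability. In the notation of the proof of Lemma~\ref{lem:robust}, Janson's inequality~\cite[Theorem~2.14]{JLR} implies that $\Pr(X\le\Ex[X]-t)\le\exp\big(-t^2/(2\Ex[Y])\big)$ for all $t>0$. Using this in place of Chebyshev's inequality improves the bound $1/k$ in that lemma to $2\exp(-k)$. Taking $m:=\lfloor\gamma\Phi_H(p)/e_H\rfloor$ in Section~\ref{sec:proof}, we obtain
\[
  \Pr\big(G(n,p)\nrightarrow(F_1,\dotsc,F_r)\big)\le\exp\big(-c\,\Phi_H(p)\big)
\]
for a constant $c>0$ and all $p\ge Kn^{-1/m_2(F_1,F_2)}$.

For $p\le1/2$, only the value of $c$ can be improved. Indeed, let $I\subseteq H$ attain the minimum in the definition of $\Phi_H(p)$. By Harris's inequality, $G(n,p)$ is $I$-free with probability at least $(1-p^{e_I})^{n^{v_I}}\ge\exp(-2\Phi_H(p))$, and in that case all of its edges can be given colour~$1$.

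\begin{thebibliography}{99}

\bibitem{BMS}
J.~Balogh, R.~Morris, and W.~Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BHH}
C.~Bowtell, R.~Hancock, and J.~Hyde, Proof of the Kohayakawa--Kreuter conjecture for the majority of cases, arXiv:2307.16760.

\bibitem{CS}
M.~Campos and W.~Samotij, Towards an optimal hypergraph container lemma, \emph{Combinatorica} 46 (2026); arXiv:2408.06617.

\bibitem{CMSW}
M.~Christoph, A.~Martinsson, R.~Steiner, and Y.~Wigderson, Resolution of the Kohayakawa--Kreuter conjecture, \emph{Proc. Lond. Math. Soc.} 130 (2025), e70013.

\bibitem{GNPSST}
L.~Gugelmann, R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, A.~Steger, and H.~Thomas, Symmetric and asymmetric Ramsey properties in random hypergraphs, \emph{Forum Math. Sigma} 5 (2017), e28.

\bibitem{Harris}
T.~E. Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

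\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley-Interscience, New York, 2000.

\bibitem{KK}
Y.~Kohayakawa and B.~Kreuter, Threshold functions for asymmetric Ramsey properties involving cycles, \emph{Random Structures Algorithms} 11 (1997), 245--276.

\bibitem{KSS}
Y.~Kohayakawa, M.~Schacht, and R.~Sp\"ohel, Upper bounds on probability thresholds for asymmetric Ramsey properties, \emph{Random Structures Algorithms} 44 (2014), 1--28.

\bibitem{KSW}
E.~Kuperwasser, W.~Samotij, and Y.~Wigderson, On the Kohayakawa--Kreuter conjecture, \emph{Math. Proc. Cambridge Philos. Soc.} 178 (2025), 293--320.

\bibitem{MMM}
W.~Mendon\c{c}a, M.~Miralaei, and G.~O. Mota, Graphs with asymmetric Ramsey properties, arXiv:2511.02963.

\bibitem{MNS}
F.~Mousset, R.~Nenadov, and W.~Samotij, Towards the Kohayakawa--Kreuter conjecture on asymmetric Ramsey properties, \emph{Combin. Probab. Comput.} 29 (2020), 943--955.

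\bibitem{NS}
R.~Nenadov and A.~Steger, A short proof of the random Ramsey theorem, \emph{Combin. Probab. Comput.} 25 (2016), 130--144.

\bibitem{RR}
V.~R\"odl and A.~Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\bibitem{ST}
D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{SSW}
R.~Sp\"ohel, A.~Steger, and L.~Warnke, General deletion lemmas via the Harris inequality, \emph{J. Comb.} 4 (2013), 251--271.

\end{thebibliography}

\end{document}
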